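\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Cac}{\mathcal{C}_m}
\newcommand{\Sm}{\mathfrak{S}_m}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\map}{\mathrm{map}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Br}{\mathrm{Br}}

\begin{document}
\title{\bf Batalin-Vilkovisky operators of higher genus on free loop spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
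Let $M$ be a closed oriented manifold and $p$ a prime. The
Batalin-Vilkovisky operator of Chas and Sullivan on $H_*(LM)$ is the string
operation given by the Dehn twist of a cylinder. For every power $m$ of $p$,
we construct a class of degree $2m-1$ in the modulo $p$ homology of the mapping
class group $\Gamma_{g,2}$ of genus $g=m-1$, and we compute its string
operation $\Delta_m$ on spheres. For an odd sphere of dimension at least $3$,
where the Batalin-Vilkovisky operator is a first derivative, $\Delta_m$ is the
divided derivative of order $2m-1$. So uncompactified moduli spaces of
arbitrarily large genus act non-trivially on loop homology, already with one
input and one output. We deduce that $H_{2g}(\Gamma_{g,2};\Z)$ contains an
element of order $p$, coming from the braid group, whenever $g\geq 1$ and
$g+1$ is a power of $p$.
\end{abstract}
\maketitle

\section{Introduction}
Fix a prime $p$. Unless otherwise stated, coefficients are in $\Fp$.

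Let $M$ be a closed oriented manifold of dimension $d$ and let $LM$ be its free
loop space. Chas and Sullivan~\cite{CS} made $\HH_*(LM):=H_{*+d}(LM)$ into a
Batalin-Vilkovisky algebra. This structure comes from surfaces of genus zero.
Cohen and Godin~\cite{CG}, Godin~\cite{Godin} and Bianchi~\cite{Bianchi} have
defined operations for surfaces of any genus. Denote by $\Gamma_{g,n}$ the
mapping class group of the surface of genus $g$ with $n$ boundary circles,
fixed pointwise. Then a class in $H_k(\Gamma_{g,2})$ gives an endomorphism of
$\HH_*(LM)$ of degree $k-2gd$. The generator of $H_1(\Gamma_{0,2})$ gives the
Batalin-Vilkovisky operator $\Delta$.

Our point of departure is a computation of Menichi. In~\cite{Menichi:double},
he recovers it for $S^1$ and $S^3$ from the action of these groups on
themselves.
\begin{theorem}\cite[Theorems 10 and 16]{Menichi:spheres}\label{Menichi}
Let $a\in\HH_{-d}(LS^d)$ be the class of a constant loop.

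i) $\HH_*(LS^1)=\Lambda a\otimes\Fp[x^{\pm1}]$, with $\Delta(ax^k)=kx^k$ and
$\Delta(x^k)=0$.

ii) For $d\geq 3$ odd, $\HH_*(LS^d)=\Lambda a\otimes\Fp[u]$ where $|u|=d-1$,
with $\Delta(au^k)=ku^{k-1}$ and $\Delta(u^k)=0$.
\end{theorem}

Do surfaces of positive genus add anything? Tamanoi showed that their classes
of degree zero act trivially~\cite{Tamanoi:coproducts}, and that so do all the
stable classes~\cite{Tamanoi:stable}. He asked whether an unstable class can
act non-trivially~\cite[Section 6]{Tamanoi:stable}. Our main result says that
this happens at every prime, in infinitely many genera.

\begin{theorem}(Corollary~\ref{class gives operator},
Theorems~\ref{circle} and~\ref{spheres}, Corollary~\ref{odd spheres})
\label{main}
Let $m$ be a power of $p$ and let $g=m-1$. There is a class
$\xi_m\in H_{2g+1}(\Gamma_{g,2})$ whose string operation $\Delta_m$ is given as
follows, up to a sign which depends only on $m$ and $d$.

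i) On $\HH_*(LS^1)$, $\Delta_m(x^k)=0$ and
$$\Delta_m(ax^k)=\begin{cases}\frac{k}{m}\,x^k&\text{if $m$ divides $k$},\\
0&\text{otherwise.}\end{cases}$$

ii) On $\HH_*(LS^d)$ with $d\geq 3$ odd, $\Delta_m(u^k)=0$ and
$$\Delta_m(au^k)=\binom{k}{2m-1}u^{k-2m+1}.$$
If $p=2$, then $\Delta_m$ is also non-zero on every sphere of even dimension
$d\geq 2$.
\end{theorem}
For $m=1$, these are the formulas of Theorem~\ref{Menichi}. For $m>1$, the
operator $\Delta_m$ cannot be expressed in terms of the Batalin-Vilkovisky
algebra and of the operators $\Delta_{m'}$ with $m'<m$
(Corollary~\ref{new generators}).

A non-zero operation detects the class which defines it. So string topology
gives information on mapping class groups. Double covers of the disk branched
at $2g+2$ points define the Birman-Hilden homomorphism
$\Br_{2g+2}\rightarrow\Gamma_{g,2}$ from the braid group.
\begin{theorem}(Theorem~\ref{torsion})\label{torsion intro}
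Suppose that $g\geq 1$ and that $g+1$ is a power of $p$. Then the image of
$H_{2g}(\Br_{2g+2};\Z)$ in $H_{2g}(\Gamma_{g,2};\Z)$ contains an element of
order $p$.
\end{theorem}

\begin{remark}\label{which operations}
The constructions of higher string operations in the literature are expected
to agree~\cite[Section 1]{Bianchi}, but we do not rely on this. We use two
properties only: the operations are compatible with the gluing of bundles of
surfaces, and on families of cacti they are given by the usual intersection, as
in~\cite{CJ,Voronov}. Any construction with these two properties sends $\xi_m$
to our operator $\Delta_m$. For the spheres, and more generally for the
homogeneous spaces of Section~\ref{section homogeneous}, we construct the
operations of all the surfaces with positive boundary and we prove both
properties. We have not compared this construction with those
of~\cite{Godin} and~\cite{Bianchi}.
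\end{remark}

The closest earlier result is due to Wahl~\cite[Section 4]{Wahl}; see
also~\cite{BES}. She found classes of degree $2g+1$ which act non-trivially on
the Hochschild homology of $H^*(S^d)$, by a formula similar to ii). Her classes
belong to the space of Sullivan diagrams, a compactification of moduli space.
We have not found in the literature a class of an uncompactified moduli space
of positive genus which acts non-trivially on the loop homology of a manifold.
For torsion operations in genus zero, see~\cite{Westerland}, and for
classifying spaces of groups, see~\cite{HL}.

Song and Tillmann~\cite{ST} proved that the Birman-Hilden homomorphism is
trivial in stable homology of positive degree. Embeddings of braid groups
obtained by gluing surfaces of genus zero, as we do below, are studied
in~\cite{ST,BT}. B\"odigheimer, Boes and Kranhold~\cite{BBK} showed that the
$3$-torsion of $H_4(\Gamma_{2,1};\Z)$ comes from $\Br_6$. This is the
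counterpart, with one boundary circle, of the case $g=2$ of
Theorem~\ref{torsion intro}.

The paper is organized as follows.

{\bf Section 2:} We recall the cacti and define their shriek maps.

{\bf Section 3:} We glue two cacti along their lobes. This gives the class
$\xi_m$ and, for every closed oriented manifold, the operator $\Delta_m$.

{\bf Section 4:} When a compact Lie group acts transitively on $M$, we define
all the higher operations by means of flat bundles. The operation of $\xi_m$ is
$\Delta_m$.

{\bf Section 5:} We compute $\Delta_m$ for the circle.

{\bf Section 6:} We compute $\Delta_m$ for the other spheres, by restricting to
a circle of fixed points.

{\bf Section 7:} We prove Theorem~\ref{torsion intro}.

\section{Cacti and their shriek maps}\label{section cacti}
Let $X$ be a metrizable, locally contractible space. A closed inclusion
$j:Z\hookrightarrow X$ is {\it locally flat} of codimension $n$ if, near each
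point of $Z$, the pair $(X,Z)$ is homeomorphic to $Z\times(\R^n,0)$. The local
cohomology sheaves along $Z$ are then concentrated in degree $n$. So there is a
Thom class $\tau\in H^n(X,X-Z)$, twisted by the normal orientations, and the
product with $\tau$ is an isomorphism from $H^*(Z)$ onto $H^{*+n}(X,X-Z)$. The
class $\tau$ is characterized by its restrictions to the {\it normal slices}
$\{z\}\times\R^n$. The shriek map $j_!:H^*(Z)\rightarrow H^{*+n}(X)$ sends
$\alpha$ to the image of $\alpha\cup\tau$.

All our shriek maps are transposes of maps in homology. A sign $\pm$ depends
only on dimensions and on orientation conventions.

Let $\T=\R/\Z$ and $m\geq 1$. Denote by $\sgn$ the sign representation of the
symmetric group $\Sm$, and by $\R^m_0$ the representation
$\{w\in\R^m:\sum w_i=0\}$.
\begin{definition}\cite{Kaufmann,Salvatore}
A point $x$ of $\Cac$ is a decomposition $\T=I_1\cup\dots\cup I_m$ such that

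$\bullet$ each $I_i$ is a finite union of non-degenerate closed arcs, of total
length $1/m$, and the interiors of the $I_i$ are disjoint,

$\bullet$ there are no four cyclically ordered points which lie alternately in
the interiors of $I_i$ and of $I_{i'}$, with $i\neq i'$.

Let $\pi_x:\T\rightarrow\T^m$ be the map whose $i^{th}$ coordinate at
$t\in[0,1]$ is $m$ times the length of $I_i\cap[0,t]$. Its image $C_x$ is the
{\it cactus} of $x$. The $i^{th}$ coordinate identifies the {\it lobe}
$\pi_x(I_i)$ with $\T$. The inverses of these identifications form a map
$\lambda_x:\coprod_{i=1}^m\T\rightarrow C_x$.
\end{definition}
The lobes are attached to each other in a tree-like way, at points called {\it
junctions}. We recall from~\cite{Kaufmann,Salvatore} that $\Cac$ is a finite
cell complex of dimension $m-1$ on which $\Sm$ acts freely, and that it is
equivariantly homotopy equivalent to the configuration space $F(\R^2,m)$.

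A cactus is a metric ribbon graph. Its thickening $\Sigma_x$, the union along
$C_x$ of the mapping cylinders of $\pi_x$ and of $\lambda_x$, is a surface of
genus zero. It has one {\it outer} circle and $m$ {\it inner} circles, all
parametrized. These surfaces form an $\Sm$-equivariant bundle over $\Cac$.

\begin{lemma}\label{flat}
Let $\kappa_x:S\rightarrow C_x$ denote either $\pi_x$ or $\lambda_x$. Let $Z$
be the subspace of $X=\Cac\times\map(S,M)$ of the pairs $(x,\gamma)$ such that
$\gamma$ factors through $\kappa_x$. Then $Z$ is locally flat of codimension
$(m-1)d$, with local product structures over $\Cac$. It is normally oriented,
and $\Sm$ acts on the normal orientation by $\sgn^d$.
\end{lemma}
\begin{proof}
Fix $x_0\in\Cac$. A junction $v$ of $C_{x_0}$ where $n_v+1$ lobes meet has
$n_v+1$ preimages in $S$, and $\sum_v n_v=m-1$. Choose small disjoint arcs
$J_{v,0},\dots,J_{v,n_v}$ around these preimages. When $x$ moves near $x_0$,
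the junction $v$ splits into junctions linked by short edges. Hence
\begin{equation}\label{tree}
\parbox{0.82\textwidth}{$\kappa_x$ identifies only points of arcs $J_{v,l}$
with the same $v$, and it assembles $J_{v,0},\dots,J_{v,n_v}$ into a tree.}
\end{equation}
Two points identified by $\kappa_{x_0}$ are linked by a bounded number of
identifications of $\kappa_x$ and of arcs whose lengths tend to $0$ as $x$
tends to $x_0$. So $Z$ is closed.

Suppose now that $(x_0,\gamma_0)\in Z$. For each $v$, choose an oriented chart
of $M$ around the image of $v$. Let $(x,\gamma)$ be close to $(x_0,\gamma_0)$.
By~(\ref{tree}), there is a unique family $y$ of vectors $y_{v,l}\in\R^d$, with
$y_{v,0}=0$, such that the maps $\gamma|_{J_{v,l}}-y_{v,l}$ agree at the
identified points. Indeed $y_{v,l}$ is the sum of the jumps of $\gamma$ along
the path from $J_{v,0}$ to $J_{v,l}$ in the tree. When an edge shrinks to a
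point, two consecutive jumps merge into their sum. Therefore $y$ is a
continuous function of $(x,\gamma)$.

Let $\chi_{v,l}$ be bump functions on $S$ with small disjoint supports, equal
to $1$ on $J_{v,l}$. Then
$$(x,\gamma)\mapsto\Bigl(\bigl(x,\gamma-\sum\chi_{v,l}\,y_{v,l}\bigr),\,y\Bigr)$$
is a local homeomorphism from $(X,Z)$ to $Z\times(\R^{(m-1)d},0)$.

The space of the families $y$ is $H^1(C_x,S;\R)\otimes\R^d$, where
$H^1(C_x,S;\R)$ is the cohomology of the mapping cone of $\kappa_x$. This
cohomology is $\R^m_0$ for $\pi_x$, and the quotient of $\R^m$ by the diagonal
for $\lambda_x$. In both cases it does not depend on $x$ and its determinant is
$\sgn$.
\end{proof}

\section{The class $\xi_m$ and the operator $\Delta_m$}\label{section operator}
In this section we cut a loop into $m$ lobes, we rotate each lobe, and we
assemble the lobes again. The lobes are not ordered. This is where prime powers
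appear, through the following result.

\begin{theorem}\cite[Section 4]{BZ}\label{Euler}
Let $m\geq 2$ and let $e$ be the twisted Euler class of the vector bundle
$F(\R^2,m)\times_{\Sm}\R^m_0$. Then $e$ generates the group
$H^{m-1}(F(\R^2,m)/\Sm;\Z\otimes\sgn)$. This group has order $p$ if $m$ is a
power of the prime $p$. It is zero if $m$ is not a prime power.
\end{theorem}

From now on, $m$ is a power of $p$ and $g=m-1$. For $m=1$ we put $e=1$. Let
$$K_m:=(\Cac\times\T^m)/\Sm.$$
This is a bundle of tori over a complex of dimension $m-1$. So
$$H_{2m-1}(K_m)\cong H_{m-1}(\Cac/\Sm;\Fp\otimes\sgn).$$
In the top degree, cohomology commutes with reduction modulo $p$. Hence by
Theorem~\ref{Euler}, there is a unique class $[K_m]\in H_{2m-1}(K_m)$ on whose
image $e$ takes the value $1$. For every $\beta\in H^m(K_m;\Fp\otimes\sgn)$, we
have
\begin{equation}\label{pairing}
\langle e\cup\beta,[K_m]\rangle=\pm\langle\beta,[\T^m]\rangle,
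\end{equation}
where $\T^m$ is any fibre.

For $x=(I_1,\dots,I_m)$, put $\bar x=(-I_1,\dots,-I_m)$. Given
$(x,\theta)\in\Cac\times\T^m$, we glue the point $s+\theta_i$ of the $i^{th}$
inner circle of $\Sigma_x$ to the point $s$ of the $i^{th}$ inner circle of
$\Sigma_{\bar x}$, for all $i$ and $s$. The result is a surface of genus $m-1$.
Its incoming boundary is the outer circle of $\Sigma_x$ and its outgoing
boundary is that of $\Sigma_{\bar x}$. These surfaces form a bundle over $K_m$,
classified by a map $K_m\rightarrow B\Gamma_{g,2}$.
\begin{definition}
The class $\xi_m\in H_{2g+1}(\Gamma_{g,2})$ is the image of $[K_m]$.
\end{definition}
\begin{proposition}\label{braid}
The class $\xi_m$ lies in the image of $H_{2g+1}(\Br_{2g+2})$ under the
Birman-Hilden homomorphism.
\end{proposition}
\begin{proof}
Changing the signs of all the parameters exchanges $\Sigma_x$ and
$\Sigma_{\bar x}$. This defines an involution of the glued surface, which acts
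on the $i^{th}$ inner circle by $s\mapsto\theta_i-s$. It preserves the
orientation, exchanges the two boundary circles and has $2m$ fixed points. The
quotient is $\Sigma_x$ with each inner circle folded onto an arc, so it is a
disk. Hence our bundle is a bundle of double covers of disks branched at
$2m=2g+2$ points.
\end{proof}

The two halves of the surface give two correspondences
$$X_1\overset{j_1}{\hookleftarrow}Z_1\xrightarrow{\ r_1\ }X_2
\overset{j_2}{\hookleftarrow}Z_2\xrightarrow{\ r_2\ }LM.$$
Here $X_1=K_m\times LM$ and $X_2=(\Cac\times\T^m\times LM^m)/\Sm$.

$\bullet$ The point $(x,\theta,\gamma)$ is in $Z_1$ if $\gamma=f\circ\pi_x$ for
some $f:C_x\rightarrow M$. Then $r_1$ sends it to $(x,\theta,f\circ\lambda_x)$.

$\bullet$ The point $(x,\theta,\gamma_1,\dots,\gamma_m)$ is in $Z_2$ if the
family of loops $s\mapsto\gamma_i(s+\theta_i)$ is $f\circ\lambda_{\bar x}$ for
some $f:C_{\bar x}\rightarrow M$. Then $r_2$ sends it to $f\circ\pi_{\bar x}$.

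By Lemma~\ref{flat}, $j_1$ and $j_2$ have shriek maps. Each of them twists the
coefficients by $\sgn^d$, so the two twists cancel.
\begin{definition}
The operator $\Delta_m$ on $H_*(LM)$, of degree $2g+1-2gd$, is the composite
given by these correspondences and by the class $[K_m]$. Its transpose is the
slant product
$$\Delta_m^*(\alpha)=\bigl(j_{1!}\,r_1^*\,j_{2!}\,r_2^*\,\alpha\bigr)/[K_m],
\qquad\alpha\in H^*(LM).$$
\end{definition}
For $m=1$, we have $K_1=\T$, the inclusions $j_1$ and $j_2$ are identities and
$r_2r_1$ is the rotation of loops. So $\Delta_1=\Delta$.

\section{The string operations of a homogeneous space}
\label{section homogeneous}
In this section, we show that $\Delta_m$ is the value at $\xi_m$ of a system of
operations defined on the homology of the whole mapping class group. As
in~\cite{Menichi:double}, a group acting on $M$ does most of the work.

Let $G$ be a compact connected Lie group, let $H$ be a closed connected
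subgroup and let $M=G/H$. We suppose that $M$ is simply connected or that $H$
is trivial. This covers $S^1$ and $S^d=SO(d+1)/SO(d)$ for $d\geq 2$.

Let $W$ be a bundle of oriented $2$-dimensional cobordisms from $S$ to $S'$
over a compact polyhedron $K$. The monodromy may permute the circles of $S$ and
those of $S'$. We suppose that the boundary is {\it positive}: each component
of a fibre $W_b$ meets both $S_b$ and $S'_b$. Then $W_b$ retracts by
deformation onto the union of $S_b$ and of $n=-\chi(W_b)$ edges. Denote by
$\det$ the local system $\det H_1(W_b,S_b)$ on $K$, and by $\map_K(-,M)$ the
fibrewise mapping space.

The manifolds $\Hom(\pi_1(W_b/S_b),G)\cong G^n$ form a bundle $R$ over $K$. The
trivial homomorphisms form its {\it unit section}. A point $\rho$ of $R$ over
$b$ defines a flat bundle on $W_b$ with fibre $M$, trivialized over $S_b$. Let
$P$ be the space of the pairs $(\rho,s)$, where $s$ is a continuous section of
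this bundle. We have two maps
$$\map_K(W,M)\overset{i}{\hookrightarrow}P\xrightarrow{\ q\ }\map_K(S,M).$$
The map $i$ is the inclusion of the part of $P$ lying over the unit section.
Since $P\rightarrow R$ is locally trivial, $i$ is locally flat of codimension
$n\dim G$, with normal orientations $\det^{\dim G}$.

The map $q$ restricts $s$ to $S_b$. It is a fibration. In its fibre over
$\gamma$, an edge with ends $t$ and $t'$ contributes an element $h\in G$ and a
path from $\gamma(t)$ to $h\gamma(t')$. Such pairs form a homotopy fibre of
$G\rightarrow M$. So the fibre of $q$ has the homotopy type of $H^n$. Its top
cohomology is the local system $\det^{\dim H}$. Indeed, when $H$ is not
trivial, this local system is constant on the connected space $\map(S_b,M)$.
It can therefore be computed at the constant map with value $eH$, where the
fibre is equivalent to $\Hom(\pi_1(W_b/S_b),H)$.

Let $q_!$ be the integration along the fibre. We refer
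to~\cite[Section 2.3]{CM} for its standard properties.
\begin{definition}\label{operation}
The string operation of $W$ is
$$\mu_W^*:=q_!\,i_!\,\out^*:H^*(\map_K(S',M))\rightarrow
H^{*+nd}(\map_K(S,M);{\det}^d),$$
where $\out$ is the restriction of maps from $W$ to $S'$.
\end{definition}
The same formula makes sense over $\Z$ and with coefficients in a local system
on $K$. It commutes with pull-backs along maps $K'\rightarrow K$. If $W$ is
classified by a map to $B\Gamma_{g,2}$, then $n=2g$. Moreover $\det$ is
trivial, because $H_1(W_b,S_b)$ carries an invariant symplectic form. By slant
product, every class of $H_k(\Gamma_{g,2})$ therefore defines an endomorphism
of $H_*(LM)$ of degree $k-2gd$.

\begin{proposition}\label{gluing}
Let $W$ be obtained by gluing a bundle $W_1$ from $S$ to $S'$ and a bundle
$W_2$ from $S'$ to $S''$, both over $K$. Then
$\mu_W^*=\pm\mu_{W_1}^*\circ\mu_{W_2}^*$.
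\end{proposition}
\begin{proof}
We use the indices $1$ and $2$ for the objects attached to $W_1$ and $W_2$. Up
to homotopy, each fibre of $W$ is obtained from that of $W_1$ by attaching
$n_2$ edges. So the restriction $R\rightarrow R_1$ is a bundle, whose part over
the unit section is $R_2$. The restriction $\phi:P\rightarrow P_1$ is a
fibration with fibre $H^{n_2}$ up to homotopy, and $q=q_1\phi$.

Let $\phi':P'\rightarrow\map_K(W_1,M)$ be the restriction of $\phi$ over
$\map_K(W_1,M)$, and let $\psi:P'\rightarrow P_2$ be the restriction of
sections to $W_2$. Then $i$ is the composite
$$\map_K(W,M)\overset{i''}{\hookrightarrow}P'\overset{i'}{\hookrightarrow}P.$$
We make three observations.

$\bullet$ The Thom class of $i'$ is the pull-back by $\phi$ of that of $i_1$.
By the projection formula, $\phi_!\,i'_!=\pm i_{1!}\,\phi'_!$.

$\bullet$ The Thom class of $i''$ is the pull-back by $\psi$ of that of $i_2$.
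So $i''_!\,\out^*=\psi^*\,i_{2!}\,\out_2^*$.

$\bullet$ The fibration $\phi'$ is the pull-back of $q_2$ along $\out_1$. So
$\phi'_!\,\psi^*=\out_1^*\,q_{2!}$.

Therefore, up to sign,
$$q_!\,i_!\,\out^*=q_{1!}\,\phi_!\,i'_!\,i''_!\,\out^*
=q_{1!}\,i_{1!}\,\phi'_!\,\psi^*\,i_{2!}\,\out_2^*
=\mu_{W_1}^*\circ\mu_{W_2}^*.\qedhere$$
\end{proof}

\begin{proposition}\label{agreement}
Let $W$ be a pull-back of the bundle of the surfaces $\Sigma_x$ over
$\Cac/\Sm$. Take as incoming boundary $S$ either the outer circle or the union
of the inner circles. Let $j:Z\hookrightarrow X=\map_K(S,M)$ be the inclusion
of the maps which factor through the cactus, and let $r$ be their restriction
to $S'$. Then $\mu_W^*=\pm j_!\,r^*$.
\end{proposition}
\begin{proof}
Here $n=m-1$. Let $Q\subset P$ consist of the pairs $(\rho,s)$ such that $s$ is
parallel along the segments of the two mapping cylinders. Such a section is
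determined by $\gamma=s|_S$. The part of $Q$ over the unit section is $Z$, and
$\out$ restricts to $r$ on it.

We claim that $Q\rightarrow X$ is a bundle with fibre $H^n$. With the notations
of~(\ref{tree}), a point $\rho$ is locally a family of elements $h_{v,l}\in G$
with $h_{v,0}=1$. It belongs to the fibre of $Q$ over $\gamma$ if and only if
$h_{v,l}\gamma(t)=h_{v,l'}\gamma(t')$ whenever $t\in J_{v,l}$ is identified
with $t'\in J_{v,l'}$. Using local sections of $G\rightarrow M$, lift $\gamma$
on the small arcs $J_{v,l}$ to a map $\tilde\gamma$ with values in $G$. The
condition says that the elements
$$\tilde\gamma(t)^{-1}\,h_{v,l}^{-1}\,h_{v,l'}\,\tilde\gamma(t')$$
belong to $H$. Multiply them along the path from $J_{v,0}$ to $J_{v,l}$ in the
tree. We obtain a bijection from the fibre onto $H^n$. This bijection and its
inverse are continuous in $(x,\gamma)$, for the same reason as the sums of
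jumps in Lemma~\ref{flat}. The claim is proved.

On each fibre over $X$, the inclusion of $Q$ in $P$ is a product of inclusions
of fibres of $G\rightarrow M$ into homotopy fibres. So it is a homotopy
equivalence, and $q_!$ can be computed on $Q$.

Let $\upsilon\in H^{n\dim G}(Q,Q-Z)$ be the pull-back of the Thom class of the
unit section. For any class $\alpha$, the restriction of $i_!\,\out^*\alpha$ to
$Q$ is the image of $r^*\alpha\cup\upsilon$. The class $r^*\alpha$ extends to a
neighbourhood of $Z$ in $X$. By excision and the projection formula,
$\mu_W^*\alpha$ is the image of $r^*\alpha\cup q_!\upsilon$, where
$q_!\upsilon\in H^{nd}(X,X-Z)$.

It remains to see that $q_!\upsilon$ is the Thom class. Let $D$ be a normal
slice given by Lemma~\ref{flat}. Then $Q|_D$ is a manifold of dimension
$n\dim G$ which meets $Z$ in one point. Near this point, $\rho$ is a system of
coordinates on $Q|_D$, since the above equations determine the vectors
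$y_{v,l}$ from the elements $h_{v,l}$. So $\upsilon$ restricts to the class of
a point of $Q|_D$. Its integral along the fibre is the class of the centre of
$D$.
\end{proof}
Apply both Propositions to the bundle over $K_m$ of
Section~\ref{section operator}.
\begin{corollary}\label{class gives operator}
For $M=G/H$, and in particular for every sphere, the string operation of
$\xi_m\in H_{2g+1}(\Gamma_{g,2})$ is $\pm\Delta_m$.
\end{corollary}

\section{The circle}
Let $M=S^1=\R/\Z$. Denote by $\ell_k$ the loop $t\mapsto kt$, and by
$\sigma\in H^1(LS^1)$ the pull-back of the orientation class by the evaluation
at $0$. The class of the point $\ell_k$ is $ax^k$. The translates of $\ell_k$
form a circle, whose class is $x^k$. Define $b:\Z\rightarrow\Fp$ by
$$b(k)=\begin{cases}k/m&\text{if $m$ divides $k$},\\0&\text{otherwise.}
\end{cases}$$
\begin{theorem}\label{circle}
In $\HH_*(LS^1)$, we have $\Delta_m(ax^k)=\pm b(k)\,x^k$ and $\Delta_m(x^k)=0$.
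\end{theorem}
\begin{proof}
For $d=1$, the operator $\Delta_m$ has degree $1$. It preserves the winding
number, and each component of $LS^1$ is a circle up to homotopy. So
$\Delta_m(x^k)=0$, and we have to prove that
\begin{equation}\label{circle number}
\bigl\langle j_{1!}\,r_1^*\,j_{2!}\,r_2^*\,\sigma,\ [K_m]\times\ell_k
\bigr\rangle=\pm b(k).
\end{equation}

Let $\gamma$ be a loop of winding number $k$. Denote by $w_i(x,\gamma)\in\R$
the sum of the increments of a lift of $\gamma$ along the arcs of $I_i$. Then
$\sum w_i=k$. If $\gamma$ factors through $C_x$, then $w_i$ is the winding
number of the $i^{th}$ lobe. Conversely, two points identified by $\pi_x$ bound
an arc which is a union of sets $I_i$. Therefore $Z_1$ is defined by the
condition $w\in\Z^m$. Moreover $w$ maps each normal slice of Lemma~\ref{flat}
by an affine isomorphism to the hyperplane $\sum w_i=k$. So the Thom class of
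$j_1$ is the pull-back by $w$ of the Thom class of the integral points of this
hyperplane.

For $\gamma=\ell_k$, all the $w_i$ are equal to $k/m$. If $m$ does not divide
$k$, then $K_m\times\{\ell_k\}$ does not meet $Z_1$, and~(\ref{circle number})
holds.

Suppose that $k=hm$. Then $K_m\times\{\ell_k\}$ is contained in $Z_1$, and $w$
sends it to the point $(h,\dots,h)$. This point is fixed by $\Sm$, with normal
representation $\R^m_0$. So the Thom class of $j_1$ restricts to the Euler
class $e$. By~(\ref{pairing}), the left hand side of~(\ref{circle number}) is
$$\pm\langle r_1^*\,j_{2!}\,r_2^*\,\sigma,[\T^m]\rangle,$$
where $x$ is now fixed and $\theta$ runs over $\T^m$.

At each junction of $C_{\bar x}$, choose one lobe and compare it with each of
the others. We obtain $m-1$ circle-valued functions
$$\gamma_i(s+\theta_i)-\gamma_{i'}(s'+\theta_{i'}),$$
where $s$ and $s'$ are constants and the pairs $\{i,i'\}$ form a tree with
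vertices $1,\dots,m$. Over $x$, these functions define $Z_2$ and are normal
coordinates for it. If the lobe $i_0$ contains the point $\pi_{\bar x}(0)$,
then $r_2^*\sigma$ is the class of the function $\gamma_{i_0}(\theta_{i_0})$.
So over $x$, the class $j_{2!}\,r_2^*\sigma$ is the pull-back of the
orientation class of $\T^m$ by these $m$ functions.

The lobes of $\ell_{hm}$ are the loops $\gamma_i(s)=hs+\text{constant}$. Up to
constants, our $m$ functions become $h(\theta_i-\theta_{i'})$ and
$h\theta_{i_0}$. They define a map $\T^m\rightarrow\T^m$ of degree $\pm h^m$,
with a sign independent of $h$. Since $m$ is a power of $p$, we have $h^m=h$ in
$\Fp$.
\end{proof}

\section{The spheres}
In this section, we show that the values of $\Delta_m$ on a sphere are finite
differences of its values on the circle.

Let $d\geq 2$. We suppose that $d$ is odd or that $p=2$. If $d$ is odd, let $U$
be the group of unit complex numbers, acting by scalars on
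$V=\mathbb{C}^{(d-1)/2}$. If $d$ is even, let $U=\{\pm1\}$, acting by scalars
on $V=\R^{d-1}$. In both cases $H^*(BU)$ is a polynomial algebra $\Fp[c]$, and
the Euler class $\varepsilon\in H^{d-1}(BU)$ of $V$ is a power of $c$.

We view $S^d$ as the one-point compactification $S^1\wedge S^V$ of
$\R\oplus V$. Its set of fixed points is the circle $S^1$. Let
$\eta:S^V\rightarrow\Omega S^d$ be the adjoint of the identity and let
$u=\eta_*[S^V]$. Then $H_*(\Omega S^d)=\Fp[u]$. Denote by
$\iota:\Omega S^d\hookrightarrow LS^d$ the inclusion. Its shriek map $\iota_!$
is the transpose of the intersection morphism
$I:\HH_*(LS^d)\rightarrow H_*(\Omega S^d)$.

\begin{theorem}\label{spheres}
For every $k\geq 0$,
$$I\circ\Delta_m\circ\iota_*(u^k)=\pm\binom{k}{2m-1}u^{k-2m+1}.$$
\end{theorem}

We need two Lemmas, both instances of localization in equivariant cohomology.
The group $U$ acts on all the spaces of Section~\ref{section operator}. Their
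fixed point sets are the corresponding spaces for the circle. By using
finite-dimensional approximations of Borel constructions, we define $j_{1!}$,
$j_{2!}$, $\iota_!$ and $\Delta_m^*$ on $H_U^*$ as well.

\begin{lemma}\label{restriction}
Let $j:Z\hookrightarrow X$ be one of the inclusions $j_1$, $j_2$ or $\iota$,
and let $nd$ be its codimension. Let $j^U:Z^U\hookrightarrow X^U$ be the
inclusion of the fixed point sets. There is a class $E\in H^*(Z^U)[c]$, whose
component in $H^0(Z^U)[c]$ is $\varepsilon^n$, such that for every
$\alpha\in H^*_U(Z)$,
$$(j_!\alpha)|_{X^U}=\pm j^U_!\bigl(\alpha|_{Z^U}\cup E\bigr).$$
\end{lemma}
\begin{proof}
The equivariant Thom class of $j$ restricts to the pair $(X^U,X^U-Z^U)$. By the
Thom isomorphism for $j^U$, this restriction is the product of the Thom class
of $j^U$ by a class $E$. Using equivariant charts of $S^d$, we find through
each point of $Z^U$ a normal slice isomorphic to a neighbourhood of $0$ in the
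representation $(\R\oplus V)^n$. The Thom class of this representation
restricts on $\R^n$ to $\varepsilon^n$ times the Thom class of $\R^n$. So $E$
restricts to $\varepsilon^n$ at each point of $Z^U$.
\end{proof}

Let $\alpha\in H_U^{l(d-1)}(\Omega S^d)$. Its restriction to the fixed point
$\ell_k$ has the form $\alpha(k)\,\varepsilon^l$. This defines a function
$\alpha:\Z\rightarrow\Fp$. For any function $f$ on $\Z$, put
$\nabla f(k)=f(k+1)-f(k)$.
\begin{lemma}\label{differences}
i) The function $\nabla^l\alpha$ is constant, equal to
$\langle\alpha,u^l\rangle$.

ii) The map $H_U^*(\Omega S^d)\rightarrow H^*(\Omega S^d)$ is surjective.
\end{lemma}
\begin{proof}
i) The $\Fp[c]$-module $H_U^*(S^V)$ is free on $1$ and on the Thom class of
$V$. Hence every $\beta\in H^*_U(S^V)$ satisfies
$$\beta|_0-\beta|_\infty=\varepsilon\int_{S^V}\beta.$$
Consider the equivariant map $(S^V)^l\rightarrow\Omega S^d$ which sends
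$(v_1,\dots,v_l)$ to the concatenation of $\ell_k,\eta(v_1),\dots,\eta(v_l)$.
It represents $u^l$, because $\Omega S^d$ is connected. The loop $\eta(\infty)$
is constant and $\eta(0)$ goes once around the fixed circle. Applying the above
formula in each of the $l$ variables to the pull-back of $\alpha$, we obtain
$$\sum_{i=0}^l(-1)^{l-i}\binom{l}{i}\alpha(k+i)\,\varepsilon^l
=\varepsilon^l\,\langle\alpha,u^l\rangle.$$

ii) The maps $(S^V)^l\rightarrow\Omega S^d$, $l\geq 0$, induce together an
injection in cohomology, hence on the $E_2$-terms of the Serre spectral
sequences of the Borel constructions. These spectral sequences collapse for the
$(S^V)^l$. So the one for $\Omega S^d$ collapses too.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{spheres}]
For $k<2m-1$, both sides vanish, the left one for degree reasons. Let
$l\geq 0$. By Lemma~\ref{differences} ii), there is a class
$\alpha\in H_U^{l(d-1)}(\Omega S^d)$ with $\langle\alpha,u^l\rangle=1$. Put
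$$\beta:=\iota^*\Delta_m^*\,\iota_!\,\alpha\in
H_U^{(l+2m-1)(d-1)}(\Omega S^d).$$
We have to show that
$\langle\beta,u^{l+2m-1}\rangle=\pm\binom{l+2m-1}{2m-1}$.

We first compute the function $\beta$. The components of $\Omega S^1$ are
contractible. So by Lemma~\ref{restriction}, the restriction of $\iota_!\alpha$
to the loops in $S^1$ of winding number $k$ is
$\pm\alpha(k)\,\varepsilon^{l+1}\sigma$. Apply Lemma~\ref{restriction} to $j_2$
and to $j_1$, and restrict to $K_m\times\{\ell_k\}$. The class
$j^U_{1!}\,r_1^*\,j^U_{2!}\,r_2^*\,\sigma$ already has degree
$2m-1=\dim K_m$. So only the components $\varepsilon^{m-1}$ of the two classes
$E$ contribute. By~(\ref{circle number}), we obtain
\begin{equation}\label{product}
\beta(k)=\pm\alpha(k)\,b(k)\qquad\text{for all }k\in\Z.
\end{equation}

Take first $l=0$ and $\alpha=1$. By Lemma~\ref{differences} i) applied to
$\beta$, the function $\nabla^{2m-1}b$ is constant. Now $b$ vanishes at the
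$2m-1$ consecutive integers $1-m,\dots,m-1$, and $b(m)=1$. So this constant is
$\nabla^{2m-1}b(1-m)=1$.

For arbitrary $l$, we have $\nabla^l\alpha=1$. In the Leibniz formula
$$\nabla^{l+2m-1}(\alpha b)(k)=\sum_i\binom{l+2m-1}{i}\,
\nabla^i\alpha(k)\ \nabla^{l+2m-1-i}b(k+i),$$
the terms with $i>l$ and those with $i<l$ are therefore zero. The remaining
term is $\binom{l+2m-1}{l}$. We conclude by~(\ref{product}) and
Lemma~\ref{differences} i).
\end{proof}

\begin{corollary}\label{odd spheres}
Let $d\geq 3$ be odd. In $\HH_*(LS^d)=\Lambda a\otimes\Fp[u]$,
$$\Delta_m(au^k)=\pm\binom{k}{2m-1}u^{k-2m+1}\qquad\text{and}\qquad
\Delta_m(u^k)=0.$$
\end{corollary}
\begin{proof}
By~\cite{CJY}, we have $I(u^k)=u^k$ and $\iota_*(u^k)=au^k$. The degree of
$\Delta_m$ is $1-2g(d-1)$, which is odd. So $\Delta_m(au^k)$ belongs to
$\Fp[u]$, where $I$ is injective. Theorem~\ref{spheres} gives the first
formula.

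Modulo $d-1$, the degree of $\Delta_m(u^k)$ is $1$, while the non-zero classes
of odd degree have degree $-1$. This gives the second formula for $d\geq 5$.
For $d=3$, let the group $S^3$ act on itself by translations. Our
correspondences are equivariant, so $\Delta_m$ commutes up to sign with the
action of $[S^3]\in H_3(S^3)$. Since $LS^3\cong\Omega S^3\times S^3$, we have
$[S^3]\cdot au^k=\pm u^k$ and $[S^3]\cdot u^k=0$. Hence
$\Delta_m(u^k)=\pm[S^3]\cdot\Delta_m(au^k)=0$.
\end{proof}

\begin{corollary}\label{new generators}
Let $d\geq 3$ be odd and let $m>1$. On $\HH_*(LS^d)$, the operator $\Delta_m$
is not a linear combination of composites of the operators $\Delta_{m'}$,
$m'<m$, and of loop products with fixed classes.
\end{corollary}
\begin{proof}
If $m'<m$ is a power of $p$, then $2m'-1<m$. Since $(1+X)^m=1+X^m$ over $\Fp$,
we have $\binom{k+m}{2m'-1}=\binom{k}{2m'-1}$ in $\Fp$. So $\Delta_{m'}$
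commutes with the product by $u^m$, and so does the product by any class. But
$\Delta_m(u^m\cdot au^{m-1})=\pm1$ is not a multiple of $u^m$.
\end{proof}

\section{Torsion in the homology of mapping class groups}
\begin{theorem}\label{torsion}
Let $m>1$ be a power of $p$ and let $g=m-1$. The class
$\xi_m\in H_{2g+1}(\Gamma_{g,2};\Fp)$ is not the reduction of an integral
class. Its Bockstein is an element of order $p$ of $H_{2g}(\Gamma_{g,2};\Z)$,
which comes from $H_{2g}(\Br_{2g+2};\Z)$.
\end{theorem}
\begin{proof}
Let $W$ be a bundle classified by a map $K\rightarrow B\Gamma_{g,2}$. We use
Definition~\ref{operation} over $\Z$, with $M=G=\R/\Z$. Let
$c_k\in H^{2g+1}(K;\Z)$ be the restriction of $\mu_W^*\sigma$ to
$K\times\{\ell_k\}$. We claim that
\begin{equation}\label{homogeneous}
c_m=m^{2g+1}c_1\qquad\text{in }H^{2g+1}(K;\mathbb{Q}).
\end{equation}

Let $z$ be the base point of the outgoing circle. The tori
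$$\Hom\bigl(\pi_1(W_b/(S_b\cup\{z\})),\R/\Z\bigr)$$
form an oriented bundle $R^+$ over $K$, with fibres of dimension $2g+1$. Let
$\omega\in H^{2g+1}(R^+;\Z)$ be the class dual to its unit section. Given
$(\rho,s)\in P$, the value $s(z)$ trivializes the flat bundle at $z$. This
defines a locally trivial map $f:P\rightarrow R^+$, which is a homomorphism of
abelian groups over each point of $K$. The preimage of the unit section
consists of the maps $W_b\rightarrow\R/\Z$ which vanish at $z$. Therefore
$f^*\omega=\pm i_!\,\out^*\sigma$.

Here the fibration $q$ has contractible fibres. Choose a section $\zeta$ of
$P\rightarrow K$ lying over $\ell_1$. Its multiple $m\zeta$ lies over $\ell_m$.
So if $[m]$ denotes the multiplication by $m$ in $R^+$, we have
$c_1=\pm\zeta^*f^*\omega$ and $c_m=\pm\zeta^*f^*[m]^*\omega$, with the same
sign.

The map $[m]$ is a covering of degree $m^{2g+1}$, so its transfer satisfies
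$[m]_!\,[m]^*=m^{2g+1}$. Rationally, $[m]^*$ is an isomorphism on the
cohomology of the fibres, hence on that of $R^+$. It follows that
$[m]^*[m]_!=m^{2g+1}$ as well. Since $[m]$ maps the unit section identically
onto itself, $[m]_!\,\omega=\omega$. So $[m]^*\omega=m^{2g+1}\omega$
rationally, which proves~(\ref{homogeneous}).

Suppose that $\xi_m$ is the reduction of an integral class $\xi$. Choose $K$
such that $\xi$ comes from the homology of $K$. By~(\ref{homogeneous}), the
integer $\langle c_m,\xi\rangle$ is divisible by $p$. But by
Corollary~\ref{class gives operator} and Theorem~\ref{circle}, it reduces to
$\pm b(m)=\pm1$ modulo $p$. This is a contradiction.

So the Bockstein of $\xi_m$ is not zero, and it has order $p$. It comes from
the braid group by Proposition~\ref{braid}.
\end{proof}

\begin{remark}
If $g+1$ is not a prime power, the Euler class $e$ is zero and our construction
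gives nothing. We do not know whether $H_*(\Gamma_{g,2})$ can act non-trivially
in these genera. The first case is $g=5$.
\end{remark}

\end{document}
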